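\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\gw}[2]{\langle\!\langle\, #2 \,\rangle\!\rangle_{#1}}
\newcommand{\ga}{\gamma_{\alpha}}
\newcommand{\gua}{\gamma^{\alpha}}
\newcommand{\gb}{\gamma_{\beta}}
\newcommand{\gub}{\gamma^{\beta}}
\newcommand{\vl}{{\cal L}}
\newcommand{\Mbar}{\overline{\cal M}}
\newenvironment{pf}{\noindent{\bf Proof}: }{\hfill$\Box$\medskip}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\title{Colliding markings and the genus-2 Virasoro conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Eguchi, Hori and Xiong \cite{EHX}, with a modification by Katz, attached to
each smooth projective variety a sequence of differential operators $L_n$,
$n\geq -1$. They conjectured that these operators kill the total descendant
potential of the variety. The resulting equations can be sorted by genus. They
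always hold in genus 0 \cite{LT}, and they hold in all genera when the quantum
cohomology is semisimple \cite{Gi1} \cite{T}. For an arbitrary variety, X.~Liu
proved that {\it the genus-1 and genus-2 $L_1$-constraints imply all the
genus-2 constraints} \cite[Theorem 5.9]{L2}. The purpose of this paper is to
give a short proof of Liu's theorem (see Theorem~\ref{thm:main}).

The proof in \cite{L2} uses three genus-2 equations: the two topological
recursion relations of \cite{G2} and the equation of Belorousski and
Pandharipande \cite{BP}. The Euler vector field is inserted into the last of
these and then removed by homogeneity. When several copies of this field occur
in one correlation function, removing one copy differentiates the others. This
creates many new terms, which have to be cancelled against the other two
equations. That calculation, \cite[Lemma 5.5]{L2}, is the core of the proof,
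and only its outcome is recorded there. The proof also relies on the genus-1
version of the theorem, which is a main result of \cite{L1}.

We will arrange matters so that the new terms never appear. A relation on the
moduli space of curves stays true when some of its markings collide. If we add
to the relation all these restrictions, with suitable insertions, then $k$
copies of the Euler field act on a correlation function simply as a falling
factorial of its weight (see Section~\ref{sec:collide}). The restrictions never
have to be written out. The only genus-2 input is then the
Belorousski--Pandharipande relation, and each of its terms can be evaluated at
sight. The same rule, applied to Getzler's elliptic relation \cite{G1}, gives
the genus-1 theorem, so no result of \cite{L1} or \cite{L2} is assumed. In both
genera we obtain an identity, valid for every variety, which expresses the
failure of the $L_2$-constraint through the failure of the $L_1$-constraints
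(see Theorems~\ref{thm:g1} and~\ref{thm:g2}).

The framework is Liu's. From \cite{L1} and \cite{L2} we take the operator $T$,
the recursion for the Virasoro vector fields, and the plan of comparing these
two relations, evaluated on the Euler field, with a derivative of the
$L_1$-constraint. Equations (\ref{eq:Phi2}), (\ref{eq:K}), (\ref{eq:P22}) and
(\ref{eq:P21}) below are versions of \cite[Lemmas 5.4, 5.6, 5.8]{L2}. The
description of the operators $L_n$ is Givental's \cite{Gi1} \cite{Gi2}. The new
ingredient is Section~\ref{sec:collide}. Its sums over set partitions resemble
Wick ordering, and also the formulas for descendants with colliding markings in
\cite{AG}.

Liu and Wang \cite{LW} have recently posted an argument for the whole Virasoro
conjecture, which would make the hypotheses of the theorem automatic. It is
much longer, it uses derived moduli spaces of stable maps, and its authors
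state that they have not yet verified it. We make no use of it. We also do not
discuss the explicit formula for the genus-2 potential in \cite{L2}, a separate
result which was simplified in the semisimple case in \cite{L3}.

Section~\ref{sec:vir} fixes notation and writes the constraints in terms of
vector fields. Section~\ref{sec:collide} establishes the substitution rule. In
Section~\ref{sec:app} we apply the rule in genus 1 and genus 2 and deduce the
theorem.

\section{Virasoro vector fields on the big phase space}
\label{sec:vir}

Let $V$ be a smooth projective variety of dimension $d$. As in \cite{L2}, we
take $H^{\rm odd}(V;\mathbb C)=0$; this serves only to avoid Koszul signs. Let
$\gamma_1=1,\gamma_2,\ldots,\gamma_N$ be a basis of $H^*(V;\mathbb C)$ with
$\ga\in H^{p_\alpha,q_\alpha}$, and let $\{\gua\}$ be the dual basis for the
Poincar\'e pairing $\eta$. Repeated Greek indices are summed. Put
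\[ b_\alpha=p_\alpha-\tfrac{d-1}{2},\qquad G\ga=b_\alpha\ga,\qquad
   C=c_1(V)\cup{}. \]
We call the eigenvalues of $G$ {\it weights}. The class $\gua$ has weight
$1-b_\alpha$, and $C$ raises weights by 1. For homogeneous $v$ and $w$, the
number $\eta(Cv,w)$ vanishes unless their weights add up to 0.

The genus-$g$ descendant potential $F_g$ is a formal function of
$t=\sum_{m\geq0}t_mz^m$, where $t_m=t_m^\alpha\ga$. Set
$\tilde t=t-\gamma_1z$. We identify $\partial/\partial t^\alpha_m$ with
$\ga z^m$, so a vector field is a power series in $z$. Let $\nabla$ be the flat
connection for which all $\ga z^m$ are parallel, and let
$\gw{g}{W_1\cdots W_k}$ be the $k$-th covariant derivative of $F_g$. Thus
\begin{equation}\label{eq:der}
 W\gw{g}{W_1\cdots W_k}=\gw{g}{W\,W_1\cdots W_k}
   +\sum_i\gw{g}{W_1\cdots(\nabla_WW_i)\cdots W_k}.
\end{equation}
Following \cite{L2}, define
\[ W\bullet W'=\gw{0}{W\,W'\,\gua}\ga,\qquad TW=zW-\gw{0}{W\,\gua}\ga. \]
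By (\ref{eq:der}), $\nabla_{W'}(TW)=T\nabla_{W'}W-W\bullet W'$. The topological
recursion relations in genus 0 and 1 (cf.\ \cite{G2}) read
\begin{equation}\label{eq:TRR}
 \gw{0}{(TW)\,W_1\,W_2}=0,\qquad
 \gw{1}{TW}=\tfrac1{24}\gw{0}{W\,\gb\,\gub}.
\end{equation}
The first implies the WDVV equation, which says that
$\gw{0}{(W_1\bullet W_2)\,W_3\,W_4}$ is symmetric in its four arguments.
Differentiating the second gives
\begin{align}
 \gw{1}{(TW)\,W_1}&=\gw{1}{W\bullet W_1}
      +\tfrac1{24}\gw{0}{W\,W_1\,\gb\,\gub},\label{eq:TRR1}\\
 \gw{1}{(TW)\,W_1\,W_2}&=\gw{1}{(W\bullet W_1)\,W_2}
      +\gw{1}{(W\bullet W_2)\,W_1}\notag\\
 &\quad+\gw{0}{W\,W_1\,W_2\,\gb}\gw{1}{\gub}
      +\tfrac1{24}\gw{0}{W\,W_1\,W_2\,\gb\,\gub}.\label{eq:TRR2}
\end{align}

On series in $z$ and $z^{-1}$, let $\ell_0=z\partial_z+G+C/z$ and
$\ell_n=(\ell_0z)^{n+1}z^{-1}$. Explicitly,
\begin{equation}\label{eq:ell}
 \ell_n(\ga z^k)=z^{k+n}\prod_{j=0}^n(k+j+b_\alpha+C/z)\,\ga .
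\end{equation}
Write $[\,\cdot\,]_+$ for the part of a series with nonnegative powers of $z$.
The Virasoro operators are
\[ L_n=[\ell_n\tilde t\,]_++\frac\hbar2\,Q_n
   +\frac1{2\hbar}\,\eta(C^{n+1}t_0,t_0)+\delta_{n,0}\,\kappa,
   \qquad n\geq-1. \]
Here $\kappa=\frac14\sum_\alpha b_\alpha(1-b_\alpha)$, and the symmetric tensor
\[ Q_n=\sum_{m\geq0}\big[\ell_n\big(\ga(-z)^{-m-1}\big)\big]_+\otimes\gua z^m \]
acts as a second order operator with constant coefficients. Let
$Z=\exp\sum_g\hbar^{g-1}F_g$ and
\[ \Psi_n=Z^{-1}L_nZ=\sum_{g\geq0}\hbar^{g-1}\Psi_{g,n}. \]
The {\it genus-$g$ $L_n$-constraint} is the equation $\Psi_{g,n}=0$. We will
use the following known facts.
\begin{itemize}
\item[(a)] $[L_m,L_n]=(m-n)L_{m+n}$ and $L_{-1}Z=L_0Z=0$ (cf.\ \cite{G3}).
\item[(b)] $\Psi_{0,n}=0$ for all $n$ \cite{LT}. In the language of \cite{Gi2},
$\ell_n$ is tangent to the graph of $dF_0$. That is, if
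$f=\tilde t+\sum_{m\geq0}\gw{0}{\gua z^m}\,\ga(-z)^{-m-1}$ and
$\vl_n=[\ell_nf]_+$, then
\[ \ell_nf=\vl_n+\sum_{m\geq0}\gw{0}{\vl_n\,(\gua z^m)}\,\ga(-z)^{-m-1}. \]
\end{itemize}

For a vector field $W$ put $AW=[\ell_0W]_+$. The operator $A$ commutes with
$\nabla$, and $A\ga=b_\alpha\ga$. Define
\[ E=E_1=-A\tilde t,\qquad E_{k+1}=ATE_k . \]
The field $E$ differs from the Euler field of \cite{L2} by a multiple of the
dilaton field, and $AT$ is the operator called $R$ there. Finally, put
\[ \{W,W'\}_1=\gw{0}{W\,W'},\qquad
   \{W,W'\}_2=\gw{1}{W\,W'}+\gw{1}{W}\gw{1}{W'}. \]

\begin{lem}\label{lem:form}
For $g,n\in\{1,2\}$ we have $\Psi_{g,n}=\Phi_{g,n}-\gw{g}{E_{n+1}}$, where
\begin{align*}
 \Phi_{g,1}&=\tfrac12b_\alpha(1-b_\alpha)\{\ga,\gua\}_g,\\
 \Phi_{g,2}&=b_\alpha(1-b_\alpha^2)\{\ga z,\gua\}_g
      +\tfrac12(1-3b_\alpha^2)\{C\ga,\gua\}_g .
\end{align*}
\end{lem}
\begin{pf}
By (b), $[z\ell_nf]_+=T\vl_n$. Since $\ell_0$ preserves the series with only
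negative powers of $z$, it follows that $\vl_{n+1}=AT\vl_n$ and
$\vl_0=A\tilde t$. Hence $\vl_n=-E_{n+1}$. The terms of $\Psi_{g,n}$ which
contain $F_g$ add up to $\gw{g}{\vl_n}$. The remaining terms are the value of
$\{\cdot,\cdot\}_g$ on $Q_n/2$, which is $\Phi_{g,n}$ by (\ref{eq:ell}).
\end{pf}

Thus $\vl_n$ and $-\Phi_{g,n}$ are the $\vl_n$ and $\rho_{g,n}$ given by the
recursive formulas of \cite{L2}.

\begin{lem}\label{lem:hom}
For all vector fields,
\begin{align}
 \gw{g}{E\,W_1\cdots W_k}&=\sum_i\gw{g}{W_1\cdots(AW_i)\cdots W_k}
     \qquad\mbox{if }\ 2g-2+k>0,\label{eq:H}\\
 \gw{0}{E\,W\,W'}&=\gw{0}{(AW)\,W'}+\gw{0}{W\,(AW')}
     +\eta(CW,W')|_{z=0},\label{eq:H0}\\
 ATW&=E\bullet W+T(A+1)W,\label{eq:AT}\\
 -\nabla_WE_2&=ATAW+A(E\bullet W).\label{eq:dE2}
\end{align}
\end{lem}
\begin{pf}
The equation $L_0Z=0$ says that
$\gw{g}{E}=\frac12\delta_{g,0}\eta(Ct_0,t_0)+\delta_{g,1}\kappa$.
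Differentiating it and using $\nabla_WE=-AW$ gives (\ref{eq:H}) and
(\ref{eq:H0}). Since $A(zW)=z(A+1)W+CW|_{z=0}$, we have
\[ ATW-T(A+1)W=CW|_{z=0}+\gw{0}{(AW)\,\gua}\ga
    +(1-b_\alpha)\gw{0}{W\,\gua}\ga . \]
By (\ref{eq:H0}) this is $E\bullet W$. Finally,
$\nabla_W(ATE)=A(T\nabla_WE-E\bullet W)$, which is (\ref{eq:dE2}).
\end{pf}

\section{Universal equations and colliding markings}
\label{sec:collide}

We first recall how relations on $\Mbar_{g,n}$ give differential equations. Let
$\Gamma$ be a stable graph of genus $g$ with $n$ legs, with powers of $\psi$ on
some of its legs and half-edges. Let $[\Gamma]\in H^*(\Mbar_{g,n};\mathbb Q)$
be the push-forward of this monomial under the gluing map. We do not divide by
automorphisms. Define a tensor $\Gamma(W_1,\ldots,W_n)$ as follows. Put $W_i$
on the $i$-th leg and $\ga\otimes\gua$ on each edge, apply $T^j$ wherever there
is a factor $\psi^j$, and multiply the correlation functions of the vertices.
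The splitting axiom and the comparison of the $\psi$ classes of maps and of
curves give the standard implication
\begin{equation}\label{eq:dict}
 \sum_\Gamma c_\Gamma[\Gamma]=0\quad\Longrightarrow\quad
 \sum_\Gamma c_\Gamma\,\Gamma(W_1,\ldots,W_n)=0
\end{equation}
for all vector fields (cf.\ \cite{KM} \cite{G2}).

A {\it tail} is a genus-0 vertex which has, besides its legs, exactly one
half-edge. If each of its $k$ legs carries $W$, the tail inserts the vector
field
\[ W_{(k)}=\gw{0}{\underbrace{W\cdots W}_{k}\,\gua}\ga \]
at the neighboring vertex.

Now define vector fields $e_1=E$ and $e_{k+1}=-(A+k)e_k$, and symmetric tensors
\[ E^{[k]}=\sum_P\ \prod_{B\in P}e_{|B|}, \]
where $P$ runs over the partitions of the set $\{1,\ldots,k\}$. Each factor is
a separate argument of a correlation function. For example,
\[ \gw{g}{E^{[3]}\,W}=\gw{g}{E\,E\,E\,W}+3\gw{g}{E\,e_2\,W}+\gw{g}{e_3\,W}. \]
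Let $Y_k$ be the vector field obtained from $\gw{0}{E^{[k]}\,\gua}\ga$ by
replacing its one-block term $\gw{0}{e_k\,\gua}\ga$ with $-Te_k$.

\begin{lem}[Substitution rule]\label{lem:sub}
Suppose that $\sum c_\Gamma[\Gamma]=0$ on $\Mbar_{g,n}$, where $g\geq1$ and no
$\Gamma$ has a $\psi$ class at a genus-0 vertex. Then the equation
$\sum c_\Gamma\Gamma(W,\ldots,W)=0$ remains true if we simultaneously replace
\begin{itemize}
\item each tail $W_{(k)}$ by $Y_k$,
\item at every other vertex, the $k$ copies of $W$ on legs without $\psi$ by
$E^{[k]}$,
\item $W$ by $E$ on each leg which carries $\psi$.
\end{itemize}
\end{lem}
\begin{pf}
For a partition $P$ of $\{1,\ldots,n\}$, label the markings of $\Mbar_{g,|P|}$
by the blocks of $P$. Let $\iota_P:\Mbar_{g,|P|}\to\Mbar_{g,n}$ attach, at each
marking $B$ with $|B|\geq2$, a fixed smooth rational curve carrying the points
of $B$. We compute $\iota_P^*[\Gamma]$.

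If a block has legs at two vertices of $\Gamma$, the image of $\iota_P$ misses
the closed stratum of $\Gamma$, and the pull-back is zero. It is also zero if a
block with at least two elements contains a leg with $\psi$, since that
cotangent line pulls back to a trivial bundle.

In all other cases, use the connectedness of $\Mbar_{0,|B|+1}$ to deform
$\iota_P$ to a composition of maps which merge two markings $i,j$ at a time.
Each of these is the inclusion of a boundary divisor $D_{ij}$ with normal class
$-\psi$. If the vertex carrying $i$ and $j$ is not a tail with just these two
legs, the gluing map is transverse to $D_{ij}$, and pulling back merges the two
legs. If it is such a tail, the stratum lies in $D_{ij}$, and pulling back
replaces the tail and its edge by one leg, with an extra factor $-\psi$. So
$\iota_P^*[\Gamma]$ is obtained by merging each block into a single leg, except
that a tail whose legs form one block becomes a leg with $-\psi$.

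Apply (\ref{eq:dict}) to $\sum c_\Gamma\iota_P^*[\Gamma]=0$, with $e_{|B|}$ on
the leg $B$, and sum over $P$. For each $\Gamma$, the sum factors into
independent sums over the partitions of the legs without $\psi$ at each vertex.
These sums are $Y_k$ at a tail and $E^{[k]}$ at any other vertex.
\end{pf}

The fields $e_k$ were chosen so that they disappear from the result of the
substitution.

\begin{lem}\label{lem:eval}
If $k\geq1$ and $2g-1+m>0$, then
\begin{equation}\label{eq:rec}
 \gw{g}{E^{[k+1]}\,W_1\cdots W_m}
 =\sum_i\gw{g}{E^{[k]}\,W_1\cdots(AW_i)\cdots W_m}
  -k\gw{g}{E^{[k]}\,W_1\cdots W_m}.
\end{equation}
Moreover,
\begin{equation}\label{eq:Y}
 Y_2=E_2,\quad Y_3=-(A+1)E_2,\quad Y_4=-(A+2)Y_3,\quad
 E_3=E\bullet E_2-TY_3 .
\end{equation}
\end{lem}
\begin{pf}
Fix a partition $P$ of $\{1,\ldots,k\}$ and consider the ways of adding the
element $k+1$. As a new block it inserts $E$. By (\ref{eq:H}), this applies $A$
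to each $e_{|B|}$ and each $W_i$ in turn. Adding it to a block $B$ changes
$e_{|B|}$ to $-(A+|B|)e_{|B|}$. The terms $Ae_{|B|}$ cancel, and
$\sum_B|B|=k$. This proves (\ref{eq:rec}).

The same argument applies to each term of $Y_k$ with at least two blocks, and
acts on it by $1-k-A$, because $\gua$ has weight $1-b_\alpha$. The one-block
term $-Te_k$ has two extensions. By (\ref{eq:AT}), they add up to
\[ E\bullet e_k+T(A+k)e_k=(1-k-A)(-Te_k). \]
Hence $Y_{k+1}=(1-k-A)Y_k$. Since $Y_1=-TE$, this gives the first three
formulas in (\ref{eq:Y}). The last one is (\ref{eq:AT}) for $W=E_2$.
\end{pf}

Let $\mathbf w$ be a list of $m$ homogeneous cohomology classes of total weight
$s$. By (\ref{eq:H}), (\ref{eq:rec}) and (\ref{eq:Y}), for $k\geq 1$,
\begin{align}
 \gw{g}{E^{[k]}\,\mathbf w}&=s(s-1)\cdots(s-k+1)\,\gw{g}{\mathbf w}
     &&\mbox{if }\ 2g-2+m>0,\label{eq:R1}\\
 \gw{0}{E^{[k]}\,\mathbf w}&=(s-1)\cdots(s-k+1)\,\gw{0}{E\,\mathbf w}
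     &&\mbox{if }\ m=2,\label{eq:R2}\\
 \gw{1}{Y_3\,\mathbf w}+\gw{1}{E\,Y_2\,\mathbf w}
     &=(s-1)\,\gw{1}{E_2\,\mathbf w}.\label{eq:R3}
\end{align}

\section{Applications to the Virasoro conjecture}
\label{sec:app}

In sums over $\alpha$ and $\beta$, we write $x=1-b_\alpha$ and $y=1-b_\beta$
for the weights of $\gua$ and $\gub$. Interchanging $\ga$ and $\gua$ in such a
sum amounts to replacing $x$ by $1-x$, and similarly for $\beta$ and $y$. Put
\[ \sigma=x+y,\qquad u=\sigma(\sigma-1),\qquad q=x(1-x),\qquad
   p=\tfrac12(3xy-u). \]
Write $\equiv$ for equality of polynomials after symmetrizing in $x$ and $y$.
Then
\begin{equation}\label{eq:sym}
 (1-\sigma)y\equiv-\tfrac u2,\qquad q\equiv y(1-y)\equiv xy-\tfrac u2,
 \qquad 2p-3q\equiv\tfrac u2 .
\end{equation}

Let $M_{\alpha\beta}=\gw{0}{\ga\,\gb}$, $U_{\alpha\beta}=\gw{0}{E\,\ga\,\gb}$
and $C_{\alpha\beta}=\eta(C\ga,\gb)$, and raise indices with $\eta$. By
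(\ref{eq:H0}),
\begin{equation}\label{eq:U}
 U_{\alpha\beta}=(2-\sigma)M_{\alpha\beta}+C_{\alpha\beta},\qquad
 U^{\alpha\beta}=\sigma M^{\alpha\beta}+C^{\alpha\beta}.
\end{equation}
Since $2p=1-b_\alpha^2+b_\alpha b_\beta-b_\beta^2$, we have
$b_\alpha(1-b_\alpha^2)\equiv(2-\sigma)p$, and $2p=1-3b_\alpha^2$ whenever
$C_{\alpha\beta}\neq0$. Substituting $\ga z=T\ga+M_{\alpha\beta}\gub$ in
Lemma~\ref{lem:form} therefore gives
\begin{equation}\label{eq:Phi2}
 \Phi_{g,2}=b_\alpha(1-b_\alpha^2)\{T\ga,\gua\}_g
    +p\,U_{\alpha\beta}\{\gua,\gub\}_g .
\end{equation}

\subsection{The genus-1 $L_2$-constraint}

Getzler's relation on $\Mbar_{1,4}$ \cite{G1} involves no $\psi$ classes. Its
equation (\ref{eq:dict}), written graph by graph with $W$ on all four legs, is
\begin{align*}
 0={}&3\gw{1}{W_{(2)}\,W_{(2)}}-4\gw{1}{W\,(W\bullet W_{(2)})}\\
   &-\gw{0}{W\,W\,W_{(2)}\,\gua}\gw{1}{\ga}+2\gw{1}{W\bullet W_{(3)}}\\
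   &+\tfrac16\gw{0}{W\,W_{(3)}\,\ga\,\gua}
    +\tfrac1{24}\gw{0}{W_{(4)}\,\ga\,\gua}
    -\tfrac14\gw{0}{W\,W\,\ga\,\gb}\gw{0}{W\,W\,\gua\,\gub}.
\end{align*}

\begin{thm}\label{thm:g1}
For every $V$, we have $2\Psi_{1,2}=3E_2\Psi_{1,1}$.
\end{thm}
\begin{pf}
For a polynomial $\varphi(x,y)$, let
$S_0[\varphi]=\varphi\,U_{\alpha\beta}U^{\alpha\beta}$. This sum depends only
on the symmetrization of $\varphi$. Interchanging upper and lower indices shows
that $S_0[\sigma-1]=0$.

Apply Lemma~\ref{lem:sub} to Getzler's relation. By (\ref{eq:rec}),
\[ \gw{0}{E^{[2]}\,E_2\,\gua}\ga=E\bullet AE_2-A(E\bullet E_2). \]
So by (\ref{eq:H}) and (\ref{eq:Y}), the first four terms become
\[ 3\gw{1}{E_2\,E_2}-3\gw{1}{A(E\bullet E_2)+E\bullet AE_2}
   -2\gw{1}{E\bullet E_2}. \]
By (\ref{eq:AT}), (\ref{eq:dE2}) and (\ref{eq:Y}), we have
$A(E\bullet E_2)+E\bullet AE_2=TAY_3-\nabla_{E_2}E_2$ and
$E\bullet E_2=E_3+TY_3$. Hence these terms equal
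\[ 3E_2\gw{1}{E_2}-2\gw{1}{E_3}-\gw{1}{T(3A+2)Y_3}. \]
The fifth and sixth terms become
\[ \tfrac16\gw{0}{((A+1)Y_3)\,\ga\,\gua}
   -\tfrac1{24}\gw{0}{((A+2)Y_3)\,\ga\,\gua}, \]
which is $\gw{1}{T(3A+2)Y_3}$ by (\ref{eq:TRR}). By (\ref{eq:R2}), the last
term becomes $\frac14S_0[(\sigma-1)^2]=\frac14S_0[u]$. Therefore
\begin{equation}\label{eq:g1}
 2\gw{1}{E_3}-3E_2\gw{1}{E_2}=\tfrac14S_0[u].
\end{equation}

We now compute the same combination of $\Phi_{1,2}$ and $\Phi_{1,1}$. Since
$E_2=E\bullet E+T(A+1)E$, equation (\ref{eq:TRR}) and the WDVV equation give
\[ E_2\Phi_{1,1}=\tfrac12q\,\gw{0}{(E\bullet E)\,\ga\,\gua}=\tfrac12S_0[q]. \]
Fix $\alpha$ and take $W=T\ga$, $W'=\gua$ in (\ref{eq:H0}). The left side
vanishes, and $AT\ga=E\bullet\ga+(b_\alpha+1)T\ga$. Thus
\[ 2\gw{0}{(T\ga)\,\gua}=\sum_\beta
   \big(M_{\alpha\beta}C^{\alpha\beta}-U_{\alpha\beta}M^{\alpha\beta}\big). \]
Insert this in (\ref{eq:Phi2}), symmetrize, and use (\ref{eq:U}):
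\[ \Phi_{1,2}=\tfrac12p\,\big((2-\sigma)M_{\alpha\beta}C^{\alpha\beta}
      +\sigma U_{\alpha\beta}M^{\alpha\beta}\big)
   =\tfrac12p\,\big(U_{\alpha\beta}U^{\alpha\beta}
      -C_{\alpha\beta}C^{\alpha\beta}\big)=\tfrac12S_0[p]. \]
The last step holds because $C_{\alpha\beta}\neq0$ forces $\sigma=2$, while
$C^{\alpha\beta}\neq0$ forces $\sigma=0$. By (\ref{eq:sym}),
$2\Phi_{1,2}-3E_2\Phi_{1,1}=\frac14S_0[u]$. Subtracting (\ref{eq:g1}) proves
the theorem.
\end{pf}

\subsection{The genus-2 $L_2$-constraint}

The relation of Belorousski and Pandharipande on $\Mbar_{2,3}$
\cite[Theorem 1]{BP} has $\psi$ classes only at genus-2 vertices. With $W$ on
all three legs, its equation (\ref{eq:dict}) is
\begin{equation}\label{eq:BP}
 2\gw{2}{W\bullet W_{(2)}}-2\gw{2}{TW_{(3)}}
 -3\gw{2}{(TW)\,W_{(2)}}+3\gw{2}{W\,(TW_{(2)})}={\cal B}(W),
\end{equation}
where ${\cal B}(W)$ is the sum of the terms in the table below, each multiplied
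by its coefficient. The last column is the value of the term after the
substitution of Lemma~\ref{lem:sub}. Every entry is read off from
(\ref{eq:R1})--(\ref{eq:R3}), in the notation
\begin{align*}
 S_1[\varphi]&=\varphi\,U_{\alpha\beta}\gw{1}{\gua}\gw{1}{\gub},&
 S_2[\varphi]&=\varphi\,U_{\alpha\beta}\gw{1}{\gua\,\gub},\\
 S_3[\varphi]&=\varphi\,\gw{0}{\ga\,\gua\,\gb}\gw{1}{\gub},&
 S_4[\varphi]&=\varphi\,\gw{0}{\ga\,\gua\,\gb\,\gub},\\
 K&=y\,\gw{1}{E_2\,\gb}\gw{1}{\gub},&
 \theta&=y(1-y)(2-y).
\end{align*}
Note that the list $\ga,\gb$ has weight $2-\sigma$, and the list
$\ga,\gua,\gb$ has weight $2-y$.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{r|l|l}
 \mbox{coefficient}&\mbox{term}&\mbox{value}\\ \hline
 1/5&\gw{0}{W\,W\,W\,\ga\,\gb}\gw{1}{\gua}\gw{1}{\gub}&S_1[u]\\
 -6/5&\gw{0}{W\,W\,\ga\,\gb}\gw{1}{\gua}\gw{1}{W\,\gub}&S_1[(1-\sigma)y]\\
 12/5&\gw{0}{W\,\ga\,\gb}\gw{1}{\gua}\gw{1}{W\,W\,\gub}&S_1[y(y-1)]\\
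 -18/5&\gw{0}{W\,\ga\,\gb}\gw{1}{W\,\gua}\gw{1}{W\,\gub}&S_1[xy]\\ \hline
 1/10&\gw{0}{W\,W\,W\,\ga\,\gb}\gw{1}{\gua\,\gub}&S_2[u]\\
 -3/10&\gw{0}{W\,W\,\ga\,\gb}\gw{1}{W\,\gua\,\gub}&-S_2[u]\\
 1/10&\gw{0}{W\,\ga\,\gb}\gw{1}{W\,W\,\gua\,\gub}&S_2[u]\\ \hline
 1/120&\gw{0}{W\,W\,W\,\ga\,\gua\,\gb}\gw{1}{\gub}&-S_3[\theta]\\
 -3/40&\gw{0}{W\,W\,\ga\,\gua\,\gb}\gw{1}{W\,\gub}&S_3[\theta]\\
 3/40&\gw{0}{W\,\ga\,\gua\,\gb}\gw{1}{W\,W\,\gub}&-S_3[\theta]\\
 -1/120&\gw{0}{\ga\,\gua\,\gb}\gw{1}{W\,W\,W\,\gub}&S_3[\theta]\\ \hline
 9/5&\gw{1}{W_{(2)}\,\gb}\gw{1}{W\,\gub}&K\\
 -6/5&\big(\gw{1}{W_{(3)}\,\gb}+\gw{1}{W\,W_{(2)}\,\gb}\big)\gw{1}{\gub}&-K\\
 -1/20&\gw{1}{W_{(3)}\,\ga\,\gua}+\gw{1}{W\,W_{(2)}\,\ga\,\gua}&0
\end{array}
\]

\begin{thm}\label{thm:g2}
For every $V$,
\[ 2\Psi_{2,2}=3(TE)\Psi_{2,1}+3(1-b_\beta)\gw{1}{\gub}\,\gb\Psi_{1,1}. \]
\end{thm}
\begin{pf}
Apply Lemma~\ref{lem:sub} to (\ref{eq:BP}). By (\ref{eq:Y}), the first two
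terms become $2\gw{2}{E_3}$. By (\ref{eq:H}), the fourth becomes
$3\gw{2}{E_3}$. Since $E\bullet TE=0$, equation (\ref{eq:dE2}) gives
$\nabla_{TE}E_2=-E_3$. So the third and fourth terms together become
$-3(TE)\gw{2}{E_2}$. The sums $S_1$ and $S_2$ depend only on the
symmetrization of $\varphi$. Adding up the table with the help of
(\ref{eq:sym}), we get
\[ 2\gw{2}{E_3}-3(TE)\gw{2}{E_2}
   =S_1[2u-6xy]+\tfrac12S_2[u]-\tfrac16S_3[\theta]+3K . \]

To find $K$, note that (\ref{eq:AT}) and (\ref{eq:dE2}) give, for each $\beta$,
\[ -\nabla_{\gb}E_2=(1+x-y)\,U_{\alpha\beta}\gua+(1-y)(2-y)\,T\gb . \]
Differentiate $\gw{1}{E_2}=\frac12q\gw{0}{\ga\,\gua}-\Psi_{1,1}$ along $\gb$,
use (\ref{eq:TRR}), multiply by $y\gw{1}{\gub}$ and sum over $\beta$. The
result is
\begin{equation}\label{eq:K}
 K=S_1[y(1+x-y)]+S_3\big[\tfrac12qy+\tfrac1{24}\theta\big]-\Delta,
 \qquad \Delta:=y\gw{1}{\gub}\,\gb\Psi_{1,1}.
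\end{equation}
Since $y(1+x-y)\equiv2xy-\frac u2$, we conclude that
\begin{equation}\label{eq:g2}
 2\gw{2}{E_3}-3(TE)\gw{2}{E_2}
 =\tfrac12(S_1+S_2)[u]+S_3\big[\tfrac32qy-\tfrac1{24}\theta\big]-3\Delta .
\end{equation}

It remains to compute the same combination of $\Phi_{2,2}$ and $\Phi_{2,1}$.
The coefficient $b_\alpha(1-b_\alpha^2)=q(2-x)$ averages to $\frac32q$ under
$x\mapsto1-x$, and $b_\beta(1-b_\beta^2)=\theta$. So (\ref{eq:TRR1}) and
(\ref{eq:TRR}) give
\begin{align*}
 b_\alpha(1-b_\alpha^2)\gw{1}{(T\ga)\,\gua}
     &=\tfrac32S_3[q]+\tfrac1{16}S_4[q],\\
 b_\beta(1-b_\beta^2)\gw{1}{T\gb}\gw{1}{\gub}&=\tfrac1{24}S_3[\theta].
\end{align*}
By (\ref{eq:Phi2}),
\begin{equation}\label{eq:P22}
 \Phi_{2,2}=(S_1+S_2)[p]+S_3\big[\tfrac32q+\tfrac1{24}\theta\big]
    +\tfrac1{16}S_4[q].
\end{equation}
Next, (\ref{eq:TRR2}), (\ref{eq:TRR1}) and (\ref{eq:H}) give
\begin{align*}
 \tfrac12q\,\gw{1}{(TE)\,\ga\,\gua}
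     &=S_2[q]+\tfrac12S_3[q(2-y)]+\tfrac1{24}S_4[q],\\
 y(1-y)\gw{1}{(TE)\,\gb}\gw{1}{\gub}&=S_1[q]+\tfrac1{24}S_3[\theta].
\end{align*}
The sum of these two lines is
\begin{equation}\label{eq:P21}
 (TE)\Phi_{2,1}=(S_1+S_2)[q]+S_3\big[q-\tfrac12qy+\tfrac1{24}\theta\big]
    +\tfrac1{24}S_4[q].
\end{equation}
By (\ref{eq:P22}), (\ref{eq:P21}) and (\ref{eq:sym}),
\[ 2\Phi_{2,2}-3(TE)\Phi_{2,1}
   =\tfrac12(S_1+S_2)[u]+S_3\big[\tfrac32qy-\tfrac1{24}\theta\big]. \]
Subtracting (\ref{eq:g2}) gives $2\Psi_{2,2}-3(TE)\Psi_{2,1}=3\Delta$.
\end{pf}

\subsection{Reduction to the $L_1$-constraint}

\begin{thm}[Liu]\label{thm:main}
If $V$ satisfies the genus-1 and genus-2 $L_1$-constraints, then it satisfies
the genus-$g$ $L_n$-constraint for all $g\leq2$ and all $n\geq-1$. In
particular, the genus-2 Virasoro conjecture holds for $V$.
\end{thm}
\begin{pf}
We have to show that $\Psi_n=O(\hbar^2)$ for all $n$. For $n=-1,0$ this follows
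from (a). For $n=1$ it follows from (b) and the hypothesis. For $n=2$ it
follows from (b) and Theorems~\ref{thm:g1} and~\ref{thm:g2}.

Suppose that $\Psi_m$ and $\Psi_n$ are $O(\hbar^2)$. Since $\hbar\log Z$
contains no negative powers of $\hbar$,
\[ Z^{-1}L_mL_nZ=\Psi_m\Psi_n+[\ell_m\tilde t\,]_+\Psi_n
   +Q_m(\hbar\,d\log Z,\,d\Psi_n)+\frac\hbar2\,Q_m\Psi_n=O(\hbar^2). \]
The same is true with $m$ and $n$ interchanged, so
$(m-n)\Psi_{m+n}=O(\hbar^2)$ by (a). Taking $m=1$ and $n=2,3,\ldots$ in turn
completes the proof.
\end{pf}

\end{document}
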